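# Subordination of p-energies for arbitrary mixing measures, and openness of the stable-like range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved a subordination theorem for local and non-local $p$-energies. It requires an unbounded space with the chain condition and a jump profile with two-sided power scaling. We remove these assumptions and treat every mixture of ball-averaging kernels, with constants and cutoff functions independent of the mixture. We identify the sharp scale and determine when the cutoff energy inequality holds. We also show that, on every complete doubling space, the exponents of stable-like kernels satisfying the cutoff Sobolev inequality form an open interval. The main tool is a construction of Hölder cutoff functions from measurable ones, for possibly singular jump measures.

## 1. Results

### 1.1 Setting

Fix $1<p<\infty$. Let $(X,d)$ be a complete metric space with a Borel measure $m$ such that $V(x,r)=m(B(x,r))$ satisfies
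$$0<V(x,2r)\le C_DV(x,r)<\infty .$$
The space may be bounded, and $m$ may have atoms. A *scale function* is an increasing homeomorphism $\Phi$ of $[0,\infty)$ such that, for some $0<\beta_1\le\beta_2$,
$$C^{-1}(R/r)^{\beta_1}\le \Phi(R)/\Phi(r)\le C(R/r)^{\beta_2}\qquad(0<r\le R).$$

Write $Du(x,y)=u(x)-u(y)$ and $O(u;U)=\int_U|u-u_U|^p\,dm$, where $u_U$ is the mean of $u$ on $U$. For a symmetric Borel measure $J$ on $X^2\setminus\mathrm{diag}$, put
$$E(u;U)=\int_{U\times U}|Du|^p\,dJ,\qquad \Gamma(u)(U)=\int_{U\times X}|Du|^p\,dJ .$$
Let $E(u)=E(u;X)$ and $\mathcal F=\{u\in L^p:E(u)<\infty\}$. The form with *kernel* $K$ corresponds to $J=K\,m\otimes m$.

All our measures $J$ vanish on $N\times X$ when $m(N)=0$. Hence $E$ is closed, by Fatou's lemma. It is also Markovian and satisfies Clarkson's inequalities. We call it *regular* if $\mathcal F\cap C_c(X)$ is dense in $\mathcal F$ for the norm $(E(u)+\|u\|_p^p)^{1/p}$ and uniformly dense in $C_c(X)$. It is then a regular $p$-energy in the sense of [Y].

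A *cutoff* for a ball $B$ is a Borel function with $1_B\le\varphi\le1_{2B}$. The following conditions are required for all $r>0$ and all balls $B$ of radius $r$, with fixed constants $C,\delta>0$ and $A\ge1$.

- **T$(\Phi)$:** $J\{(x,y):x\in U,\ d(x,y)\ge r\}\le Cm(U)/\Phi(r)$ for all Borel sets $U$.
- **PI$(\Phi)$:** $O(u;B)\le C\Phi(r)E(u;AB)$ for $u\in\mathcal F+\mathbb R$.
- **Cap$(\Phi)$:** $B$ has a cutoff with $E(\varphi)\le Cm(B)/\Phi(r)$.
- **CS$(\Phi)$:** $B$ has a cutoff satisfying
$$|\varphi(x)-\varphi(y)|\le C(d(x,y)/r)^\delta \tag{1}$$
and, with $A\ge3$ and for all $f\in\mathcal F+\mathbb R$,
$$\int_{AB}|f|^p\,d\Gamma(\varphi)\le CE(f;AB)+\frac C{\Phi(r)}\int_{AB}|f|^p\,dm .$$
- **CE$(\Phi)$:** $B$ has a cutoff satisfying (1) and
$$\Gamma(\varphi)(B(x,s))\le C(s/r)^\delta\, V(x,s)/\Phi(s)\qquad(x\in X,\ 0<s\le r).$$

Up to a fixed dilation of balls, CS and CE are the *strong* cutoff Sobolev and cutoff energy conditions of [Y]. Each implies Cap, because $E(\varphi)\le2\Gamma(\varphi)(2B)$.

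A symmetric kernel has *profile* $\Upsilon$ if
$$K(x,y)\asymp \frac1{V(x,d(x,y))\,\Upsilon(d(x,y))}.$$

### 1.2 Previous results

Yang's main theorem [Y, Theorem 2.9] makes the following assumptions:

- $X$ is unbounded and satisfies the chain condition;
- $X$ carries a strongly local regular $p$-energy satisfying the local Poincaré and strong cutoff energy inequalities with scale function $\Psi$;
- the profile $\Upsilon$ is a scale function.

It states that the form with profile $\Upsilon$ is regular if and only if its domain contains a non-constant function, and if and only if $\sum_{n\ge0}\Psi(2^{-n})/\Upsilon(2^{-n})<\infty$. In that case PI and CE hold with scale $\Psi(r)/\int_0^r d\Psi/\Upsilon$. For $p=2$, related results come from heat kernel theory [BKKL, CKW, LM].

Three other results are relevant.

- Eriksson-Bique [E] derived the local cutoff Sobolev inequality from the Poincaré inequality and the capacity upper bound. So, as noted in [Y], the local cutoff energy assumption above can be replaced by a capacity bound.
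- Murugan [M] derived the non-local cutoff Sobolev inequality, without (1), from Cap$(\Phi)$. He assumes $p=2$, a regular form, and a kernel with profile $\Phi$.
- Baudoin, Pinamonti and Yang [BPY] proved a two-scale Poincaré inequality, essentially (H1) below, without the chain condition or unboundedness.

Regularity of the maximal domain $\mathcal F$ is proved in [Y, Proposition 2.6], following [CGHL], from T, PI and a cutoff Sobolev inequality with *continuous* cutoffs. A version with continuous capacity cutoffs is announced in [Y, Remark 2.7].

### 1.3 New results

For $t>0$ let
$$K_t(x,y)=\frac{1_{\{d(x,y)<t\}}}{V(x,t)+V(y,t)},$$
and let $E_t,\Gamma_t$ be the associated energies. Given a scale function $\Psi$, hypothesis **(H)** requires the following for all $0<t\le r$ and all balls $B$ of radius $r$.

- **(H1)** $O(u;B)\le C\dfrac{\Psi(r)}{\Psi(t)}E_t(u;AB)$ for all $u\in L^p$.
- **(H2)** $B$ has a cutoff, possibly depending on $t$, with $E_t(\varphi)\le C\dfrac{\Psi(t)}{\Psi(r)}m(B)$.

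A local $p$-energy with the Poincaré inequality and capacity upper bound yields (H), by Lemma 1. In particular, Yang's hypotheses imply (H).

**Theorem A.** *Assume (H) and that $X$ has at least two points. Let $\nu$ be any nonzero Radon measure on $(0,\infty)$, and let $K$ be a symmetric kernel with*
$$\Lambda^{-1}\int K_t\,\nu(dt)\le K\le\Lambda\int K_{2t}\,\nu(dt). \tag{2}$$

*(i) The following are equivalent: $E$ is regular; $\mathcal F$ contains a non-constant function; $\int\min(1,\Psi)\,d\nu<\infty$.*

*Assume these conditions hold, and define*
$$\frac1{\Xi(r)}=\int\min\Big(1,\frac{\Psi(t)}{\Psi(r)}\Big)\nu(dt),\qquad \frac1{\Xi_0(r)}=\int_{(0,r]}\frac{\Psi(t)}{\Psi(r)}\,\nu(dt).$$
*The constants in (ii)–(iv) are independent of $\nu$.*

*(ii) For all balls $B$ of radius $r$ and all $u\in L^p+\mathbb R$,*
$$\Xi_0(r)^{-1}O(u;B)\le CE(u;AB),\qquad \Xi(r)^{-1}O(u;B)\le C\,\Gamma(u)(AB).$$

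*(iii) Cap$(\Xi)$ and CS$(\Xi)$ hold. For each ball, one cutoff works for all $\nu$.*

*(iv) If $3B\ne X$, every cutoff for $B$ satisfies $E(\varphi)\ge c\,m(B)/\Xi(r)$.*

*(v) CE$(\Xi)$ holds if $\Xi(R)/\Xi(r)\ge c(R/r)^\gamma$ for some $c,\gamma>0$ and all $r\le R$. If $X$ is unbounded, this condition is also necessary.*

Hypothesis (H) is necessary for these uniform conclusions: it consists of the first inequality in (ii) and Cap$(\Xi)$ for $\nu=\delta_t$, $t\le r$.

**Corollary.** *Under (H), Theorem A applies to every nondecreasing profile $\Upsilon:(0,\infty)\to(0,\infty]$ with $\Upsilon\not\equiv\infty$, taking*
$$\nu(dt)=1_{\{t<\operatorname{diam}X\}}\frac{dt}{t\,\Upsilon(t)}.$$
*It contains Yang's theorem as a special case.*

For example, let $X$ be unbounded and $\Psi(r)=r^{d_w}$. The following profiles lie outside Yang's theorem.

- For $\Upsilon(r)=r^\beta e^r$ with $0<\beta<d_w$, we get regularity, PI, CS and CE with $\Xi(r)\asymp\max(r^\beta,r^{d_w})$.
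- For $\Upsilon=1$ on $(0,1]$ and $\Upsilon=\infty$ beyond, we get $\Xi(r)\asymp1/\log(e/r)$ for $r\le1$. This form is regular and satisfies CS$(\Xi)$, but CE$(\Xi)$ fails.

The main tool is the following theorem.

**Theorem B.** *Let $\Phi$ be a scale function, and let $J$ satisfy T$(\Phi)$, PI$(\Phi)$ and Cap$(\Phi)$. Then $E$ is regular, and CE$(\Phi)$ and CS$(\Phi)$ hold. The constants depend only on $p$, $C_D$ and the constants in the hypotheses.*

Here $J$ may be singular, the given cutoffs are only measurable, and regularity is a conclusion. This extends Murugan's implication to all $p>1$ and replaces his pointwise kernel bounds by the weaker conditions T and PI. It also removes the chain condition, radial kernel regularity and assumed regularity of the form from [Y, Theorem 2.2].

The last result needs neither (H) nor a local energy. Call a scale function $\Phi$ *admissible* if the forms with profile $\Phi$ satisfy Cap$(\Phi)$.

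**Theorem C.** *If $\Phi$ is admissible, there is $\varepsilon>0$ such that every scale function $\Upsilon$ satisfying*
$$\frac{\Upsilon(R)}{\Upsilon(r)}\le C\Big(\frac Rr\Big)^{\varepsilon}\frac{\Phi(R)}{\Phi(r)}\qquad(r\le R) \tag{3}$$
*is admissible. Consequently there is $\beta_*\in[p,\infty]$ with the following properties.*

- *For $0<\beta<\beta_*$, the forms with profile $r^\beta$ are regular and satisfy PI, CS and CE with scale $r^\beta$.*
- *For $\beta\ge\beta_*$, including a finite endpoint, Cap, CS and CE with scale $r^\beta$ all fail.*

Subordination lowers the exponent, whereas Theorem C shows that an admissible exponent can always be raised.

For $p=2$ this has a probabilistic consequence. Suppose also that $m$ is reverse doubling. By [M], a regular pure-jump Dirichlet form has heat kernel
$$p_t(x,y)\asymp\min\Big(\frac1{V(x,t^{1/\beta})},\ \frac t{V(x,d(x,y))\,d(x,y)^\beta}\Big)$$
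if and only if it has profile $r^\beta$ and satisfies Cap$(r^\beta)$. Hence **the indices of stable-like heat kernels on $X$ form exactly the open interval $(0,\beta_*)$**.

**Origins of the methods.** We use Whitney blending from [E, M], Widman's hole filling, and De Giorgi's method with a logarithmic estimate, as in [DKP]. Lemma 7 follows [A, Y]. Theorem C is inspired by the Euclidean higher differentiability theorem of [KMS], although our proof is different. The proofs below do not rely on the theorems of these papers.

## 2. Preliminaries

Implicit constants depend only on $p$, $C_D$ and the constants in the hypotheses in force. An *$s$-net* of $U$ is a maximal subset of $U$ with mutual distances at least $s$. The $s$-balls about its points cover $U$, and any fixed dilates of them have bounded overlap.

We often use $O(u;U)\le2^p\int_U|u-c|^p\,dm$ for $c\in\mathbb R$. Since $\int K_t(x,y)\,dm(y)\le1$, we have $E_t(u)\le2^p\|u\|_p^p$. Doubling and Jensen's inequality give
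$$O(u;B(z,\rho))\lesssim E_t(u;B(z,\rho))\qquad(2\rho\le t\le4\rho), \tag{4}$$
$$\Gamma_t(u)(U)\lesssim\sum_{z\in N}O(u;B(z,2t))\qquad(N\text{ a $t$-net of }U). \tag{5}$$

**Shrinking supports.** To obtain cutoffs with energy and Hölder bounds, it suffices to construct functions with $1_B\le\varphi\le1_{aB}$ for a fixed $a\ge2$. Indeed, take the maximum of these functions for the balls of radius $r/a$ about an $(r/a)$-net of $B$. There are boundedly many, and $|D\max_i\varphi_i|\le\sum_i|D\varphi_i|$.

### Partitions of unity

Let $\ell:X\to[0,\infty)$ be $(100A)^{-1}$-Lipschitz and put $\Omega=\{\ell>0\}$. Choose a maximal set $Z\subset\Omega$ such that the balls $B(z,\ell(z)/3)$ are disjoint. Put $B_z=B(z,\ell(z))$.

By maximality, the balls $B_z$ cover $\Omega$. On $10AB_z$ we have $|\ell-\ell(z)|\le\ell(z)/10$. Thus the balls $10AB_z$ lie in $\Omega$ and, by doubling, have bounded overlap.

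Enumerate $Z$, choose cutoffs $\varphi_z$ for $B_z$, and set
$$\psi_z=\big(\varphi_z-\max_{z'<z}\varphi_{z'}\big)_+,\qquad \max\emptyset=0 .$$
Then $0\le\psi_z\le1_{2B_z}$ and $\sum_z\psi_z=1_\Omega$. Write $z'\sim z$ if $2B_{z'}$ meets $2B_z$. Only these boundedly many $z'$ affect $\psi_z$, so
$$|D\psi_z|\le\sum_{z'\sim z}|D\varphi_{z'}| .$$
In particular, cutoffs from Cap$(\Phi)$ give $E(\psi_z)\lesssim m(B_z)/\Phi(\ell(z))$.

Define $Su=\sum_zu_{B_z}\psi_z$ on $\Omega$, and put $O_z=O(u;10B_z)$. Convexity and doubling give
$$|u-Su|^p\le\sum_z1_{2B_z}|u-u_{B_z}|^p\ \text{ on }\Omega,\qquad \int_{2B_z}|u-u_{B_z}|^p\,dm\lesssim O_z. \tag{6}$$
Bounded overlap gives, for any coefficients $c_z$,
$$\Big|D\sum_zc_z\psi_z\Big|^p\lesssim\sum_z|c_z|^p|D\psi_z|^p. \tag{7}$$

Call a pair $(x,y)$ *near* if $d(x,y)<\max(\ell(x),\ell(y))$, and *far* otherwise. Near pairs lie in $\Omega^2$. On near pairs,
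$$|DSu|^p\lesssim\sum_z\frac{O_z}{m(B_z)}|D\psi_z|^p. \tag{8}$$
To see this, call $z$ *active* if $2B_z$ contains $x$ or $y$. Any two active points $z,z'$ satisfy $\ell(z')\le1.1\,\ell(z)$ and $B_{z'}\subset10B_z$. Hence $|u_{B_z}-u_{B_{z'}}|^p\lesssim O_z/m(B_z)$. Fix an active $z'$ and apply (7) to $DSu=\sum_z(u_{B_z}-u_{B_{z'}})D\psi_z$.

When $\ell\equiv s$ we write $S_s$ for $S$. These operators are uniformly bounded on $L^p$. For $u\in C_c(X)$, the sum $S_su$ is finite and tends to $u$ uniformly as $s\to0$, with uniformly bounded supports. Thus $S_su\to u$ in $L^p$ for every $u\in L^p$.

The next lemma is essentially in [Y, Section 3] and [BPY]. We include the proof for completeness.

**Lemma 1.** *Let $\mathcal D\subset L^p$ be a linear space closed under $u\mapsto|u|$. Suppose finite Borel measures $\Gamma^L(u)$, $u\in\mathcal D$, satisfy the following.*

- *For open $U$, the map $u\mapsto\Gamma^L(u)(U)^{1/p}$ is a seminorm that vanishes when $u$ is constant on $U$.*
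- *$\Gamma^L(|u|)(X)\le\Gamma^L(u)(X)$.*
- *$O(u;B)\lesssim\Psi(r)\Gamma^L(u)(AB)$.*
- *Every ball has $\varphi\in\mathcal D$ with $1_B\le\varphi\le1_{AB}$ and $\Gamma^L(\varphi)(X)\lesssim m(B)/\Psi(r)$.*

*Then (H) holds.*

Under Yang's hypotheses, take $\mathcal D$ to be the compactly supported continuous functions in the local domain.

*Proof.* Maxima and positive parts are built from linear combinations and absolute values. So we may shrink supports, and the resulting partitions satisfy $\Gamma^L(\psi_z)(X)\lesssim m(B_z)/\Psi(\ell(z))$. By (5) and the Poincaré inequality, $E_t(\varphi)\lesssim\Psi(t)\Gamma^L(\varphi)(X)$. This gives (H2).

For (H1), take $\ell\equiv t/20$ and $v=\sum_{z\in(A+1)B}u_{B_z}\psi_z\in\mathcal D$. If $B_z$ meets $AB$, then on $B_z$
$$v=u_{B_z}+\sum_{z'\sim z}(u_{B_{z'}}-u_{B_z})\psi_{z'}.$$
Hence $\Gamma^L(v)(B_z)\lesssim O_z/\Psi(t)$. By (6) and (4),
$$O(u;B)\lesssim\int_B|u-v|^p\,dm+\Psi(r)\Gamma^L(v)(AB)\lesssim\frac{\Psi(r)}{\Psi(t)}\sum_{z\in(A+1)B}O_z\lesssim\frac{\Psi(r)}{\Psi(t)}E_t(u;(A+2)B).\qquad\square$$

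## 3. Proof of Theorem B

Assume T$(\Phi)$, PI$(\Phi)$ and Cap$(\Phi)$. Write
$$[a]=|a|^{p-2}a,\qquad \langle v,h\rangle=\int[Dv]\,Dh\,dJ .$$

### 3.1 Blending and a Caccioppoli inequality

**Lemma 2.** *Let $U=B(o,\rho)$, $W=B(o,\rho+3\sigma)$ and $Q=W^2\setminus U^2$. Let $w\in\mathcal F+\mathbb R$ with $0\le w\le1$. There is $h\in\mathcal F$ such that $0\le h\le w$, $h=w$ on $U$, $h=0$ outside $B(o,\rho+2\sigma)$, and*
$$\int_Q|Dh|^p\,dJ\lesssim\int_Q|Dw|^p\,dJ+\frac1{\Phi(\sigma)}\int_Ww^p\,dm. \tag{9}$$

*Proof.* Put $\tau=\operatorname{dist}(\cdot,U)$ and $\ell=\tau/(100A)$. Build the partition from the Cap cutoffs, and let $O_z=O(w;10B_z)$. With $Z_0=\{z\in Z:\tau(z)<\sigma\}$, define
$$g=w\ \text{ on }\{\tau=0\},\qquad g=\sum_{z\in Z_0}w_{B_z}\psi_z\ \text{ on }\Omega .$$
Then $g=0$ outside $B(o,\rho+2\sigma)$. For $z\in Z_0$ we have $10AB_z\subset W\setminus U$. So PI, Jensen's inequality and bounded overlap give
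$$\sum_{z\in Z_0}\frac{O_z}{\Phi(\ell(z))}\lesssim\int_Q|Dw|^p\,dJ,\qquad \sum_{z\in Z_0}(w_{B_z})^pm(B_z)\lesssim\int_Ww^p\,dm. \tag{10}$$
We first prove (9) for $g$.

*Near pairs.* If all active points lie in $Z_0$, then $Dg=DSw$, and (8) applies with the sum restricted to $Z_0$. Otherwise every active point has $\tau(z)>\sigma/2$, and (7) applies with the sum restricted to those $z\in Z_0$ with $\tau(z)>\sigma/2$. Integrate these two bounds, using $E(\psi_z)\lesssim m(B_z)/\Phi(\ell(z))$ and (10). They give the two terms on the right of (9).

*Far pairs.* Put $e=w-g$, which vanishes outside $\Omega$. Then $|Dg|\le|Dw|+|e(x)|+|e(y)|$. Apply T on the sets where $\ell$ lies between consecutive powers of $2$. By symmetry, the far pairs in $Q$ contribute at most a constant times
$$\int_Q|Dw|^p\,dJ+\int_{W\cap\Omega}\frac{|e|^p}{\Phi(\ell)}\,dm .$$
On $\{0<\tau<\sigma/2\}$ we have $g=Sw$, and only points of $Z_0$ occur in (6). There we use the first bound in (10). On $\{\tau\ge\sigma/2\}$ we have $\Phi(\ell)\gtrsim\Phi(\sigma)$ and $|e|^p\le w^p+g^p$. There we use the second bound.

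Finally let $h=\min(g,w)$. Since $|Dh|\le|Dg|+|Dw|$, (9) holds. A pair outside $W^2$ with $Dh\ne0$ has one point in $B(o,\rho+2\sigma)$ and length at least $\sigma$. So $h\in\mathcal F$ by T. $\square$

Call $v\in\mathcal F+\mathbb R$ a *subsolution on $B=B(o,s)$* if $v\le1$ on $X$ and
$$\langle v,h\rangle\le\Phi(s)^{-1}\int h\,dm$$
for every nonnegative $h\in\mathcal F$ vanishing outside $B$.

**Lemma 3.** *For such $v$, for $\alpha\ge0$ and for $0<\rho<R\le s$,*
$$E\big((v-\alpha)_+;B(o,\rho)\big)\lesssim\frac{m(B(o,R)\cap\{v>\alpha\})}{\Phi(R-\rho)}.$$

*Proof.* Put $w=(v-\alpha)_+$, $G(\rho)=E(w;B(o,\rho))$ and $M=m(B(o,R)\cap\{v>\alpha\})$. Take $h$ from Lemma 2 with $\sigma=(R-\rho)/3$.

The function $h$ is nonnegative and vanishes on $\{v\le\alpha\}$, so $[Dw]Dh\le[Dv]Dh$ pointwise. Hence $\langle w,h\rangle\le M/\Phi(s)$.

In $\langle w,h\rangle$, the pairs in $U^2$ contribute $G(\rho)$. By T, the pairs outside $W^2$ contribute at most $CM/\Phi(\sigma)$ in absolute value. On $Q$ we use Young's inequality and (9). This gives
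$$G(\rho)\le C\big(G(R)-G(\rho)\big)+CM/\Phi(R-\rho).$$
Thus $G(\rho)\le\theta G(R)+M/\Phi(R-\rho)$, where $\theta=C/(C+1)<1$.

Choose $q<1$ with $\theta q^{-\beta_2}<1$, and iterate along the radii $R-q^i(R-\rho)$, $i\ge0$. The error terms are dominated by a convergent geometric series, and $G(R)<\infty$. $\square$

### 3.2 Decay of oscillation

**Lemma 4.** *For each $\eta>0$ there is $a>0$ with the following property. If $v$ is a subsolution on $B$ and $m(B\cap\{v>0\})\le a\,m(B)$, then $v\le\eta$ a.e. on $\frac12B$.*

*Proof.* Let $B=B(o,s)$, and put
$$B_j=B\big(o,\tfrac12(1+2^{-j})s\big),\qquad \alpha_j=\eta(1-2^{-j}),\qquad a_j=\frac{m(B_j\cap\{v>\alpha_j\})}{m(B)}.$$
We must show $a_j\to0$, and may assume that all $a_j>0$. Doubling gives $c,N>0$ with $V(x,t)\ge c(t/s)^Nm(B)$ for $x\in B$ and $t\le s$. Put $t_j=s(2a_j/c)^{1/N}$ and suppose that
$$At_j\le2^{-j-3}s. \tag{11}$$
For $x\in B_{j+1}$, the function $w=(v-\alpha_j)_+$ then vanishes on at least half of $B(x,t_j)$. Therefore
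$$\int_{B(x,t_j)}w^p\,dm\lesssim O(w;B(x,t_j))\lesssim\Phi(t_j)E(w;B(x,At_j)).$$

Sum over a $t_j$-net of $B_{j+1}$. The enlarged balls lie in the ball whose radius is midway between those of $B_{j+1}$ and $B_j$. Lemma 3 gives
$$(\eta2^{-j-1})^pa_{j+1}\lesssim\frac{\Phi(t_j)}{\Phi(2^{-j-3}s)}\,a_j ,$$
and hence
$$a_{j+1}\le C\eta^{-p}2^{j(p+\beta_2)}a_j^{1+\beta_1/N}.$$
Fix $b\ge2^N$ with $b^{\beta_1/N}\ge2^{p+\beta_2}$. For sufficiently small $a$, the bound $a_j\le ab^{-j}$ implies (11), and then $a_{j+1}\le ab^{-j-1}$. Induction finishes the proof. $\square$

**Lemma 5.** *There is $\kappa\in(0,1/8)$ with the following property. Let $B=B(o,s)$, and let $v\in\mathcal F+\mathbb R$ with $0\le v\le1$. Suppose*
$$|\langle v,h\rangle|\le\kappa^{p-1}\Phi(s)^{-1}\int h\,dm$$
*for all nonnegative $h\in\mathcal F$ vanishing outside $2AB$. Then $\operatorname{ess\,osc}_{\frac12B}v\le1-\kappa/2$.*

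*Proof.* Replacing $v$ by $1-v$ if necessary, assume $v\ge1/2$ on at least half of $B$. For $a>b>0$ and $\xi,\zeta\ge0$ we have
$$(a-b)^{p-1}(\xi^pa^{1-p}-\zeta^pb^{1-p})\le|\xi-\zeta|^p,$$
$$(a-b)^{p-1}(a^{1-p}-b^{1-p})\le-(p-1)\big(\log(a/b)\big)^p .$$
The first is the discrete Picone inequality. It follows from the convexity bound
$$\xi^p\le(b/a)^{1-p}\zeta^p+(1-b/a)^{1-p}|\xi-\zeta|^p.$$
The second is Hölder's inequality for $\int_b^a dt/t$.

Let $\varphi$ be a Cap cutoff for $AB$, and test with $h=\varphi^p(v+\kappa)^{1-p}\in\mathcal F$. Use the second inequality on $(AB)^2$ and the first elsewhere. This gives
$$(p-1)E(\log(v+\kappa);AB)\le E(\varphi)-\langle v,h\rangle\lesssim m(B)/\Phi(s).$$
By PI, $O(\log(v+\kappa);B)\lesssim m(B)$, uniformly in $\kappa$. Comparing the sets $\{v\ge1/2\}$ and $\{v<\kappa\}$, we obtain
$$m(B\cap\{v<\kappa\})\lesssim\big(\log(1/(4\kappa))\big)^{-p}m(B).$$
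The function $1-v/\kappa$ is a subsolution on $B$. For small $\kappa$, Lemma 4 with $\eta=1/2$ gives $v\ge\kappa/2$ a.e. on $\frac12B$. $\square$

### 3.3 Construction of the cutoffs

**Lemma 6.** *There are constants $L,\delta>0$ with the following property. Let $B=B(x_0,r)$, let $\chi$ be a Cap cutoff for $2B$, and put $\lambda=L/\Phi(r)$. Then there is a continuous $u\in\mathcal F$ with $0\le u\le1$ such that*
$$E(u)+\lambda\|u-\chi\|_p^p\lesssim\frac{m(B)}{\Phi(r)},\qquad \langle u,h\rangle=\lambda\int[\chi-u]\,h\,dm\quad(h\in\mathcal F). \tag{12}$$
*Moreover $u\ge2/3$ on $B$, $u\le1/3$ outside $5B$, and $u$ satisfies both estimates in CE$(\Phi)$.*

*Proof.* The functional $E(u)+\lambda\|u-\chi\|_p^p$ is strictly convex, coercive and lower semicontinuous on $L^p$. Let $u$ be its minimizer. Truncation gives $0\le u\le1$. Comparison with $\chi$ and differentiation give (12). In particular, $\|u-\chi\|_p^p\lesssim m(B)/L$.

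*Separation.* For $o\in B$, we have $\chi=1$ on $B(o,r)$, so $5/6-u$ is a subsolution there. For $o\notin5B$, we have $\chi=0$ on $B(o,d(o,x_0)/5)$, so $u-1/6$ is a subsolution there.

Each of these balls has measure $\gtrsim m(B)$. Within it, the subsolution is positive only on a set of measure $\lesssim m(B)/L$. Fix $L$ large and apply Lemma 4 with $\eta=1/6$. We obtain the two asserted bounds a.e. in a neighbourhood of each such $o$.

*Hölder continuity.* Put $\theta=1-\kappa/2\ge1/2$. Let $q\le1/(8A)$ satisfy $2^pq^{\beta_1}\le1/2$. We decrease $q$ once more below, and until then all constants are independent of it.

Fix $o\in X$. Put $r_k=q^kr$, $U_0=X$, and $U_k=B(o,r_k)$ for $k\ge1$. The choice of $q$ gives
$$\frac{2^{kp}}{\Phi(r)}+\sum_{0\le j<k}\frac{2^{(k-j)p}}{\Phi(r_{j+1})}\lesssim\frac1{\Phi(r_k)}. \tag{13}$$

We prove by induction that $\operatorname{ess\,osc}_{U_k}u\le\theta^k$. This is clear for $k=0$. Suppose it holds up to $k$, and put
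$$\tilde u=\theta^{-k}\big(u-\operatorname{ess\,inf}_{U_k}u\big),\qquad v=\min(1,\tilde u_+).$$
Then $v=\tilde u$ a.e. on $U_k$. For $j<k$ and $J$-a.e. pair with $x\in B(o,r_k/2)$ and $y\in U_j\setminus U_{j+1}$, we have
$$d(x,y)\ge r_{j+1}/2,\qquad |Dv|\le|D\tilde u|\le2^{k-j}.$$

Let $h\in\mathcal F$ be nonnegative and vanish outside $B(o,r_k/2)$. Bound $\langle\tilde u,h\rangle$ by (12), and bound $\langle v,h\rangle-\langle\tilde u,h\rangle$ by T. By (13),
$$|\langle v,h\rangle|\lesssim\frac1{\Phi(r_k)}\int h\,dm\lesssim\frac{q^{\beta_1}}{\Phi(2r_{k+1})}\int h\,dm .$$
Now fix $q$ so small that Lemma 5 applies on $B(o,2r_{k+1})$. It gives the claim for $k+1$.

Define $\delta$ by $q^\delta=\theta$. Since $o$ was arbitrary, $u$ has a representative satisfying (1). The separation bounds hold pointwise for this representative.

*Energy decay.* The function $v$ above is a subsolution on $B(o,2r_{k+1})$. Lemma 3 with $\alpha=0$ gives
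$$E(u;U_{k+1})\lesssim\theta^{kp}\,V(o,r_{k+1})/\Phi(r_{k+1}).$$
By T, the pairs with $x\in B(o,r_{k+1}/2)$ and $y\notin U_{k+1}$ contribute at most
$$C\,V(o,r_{k+1})\sum_{j=0}^k\frac{\theta^{jp}}{\Phi(r_{j+1})}.$$
By (13), this obeys the same bound. So the CE estimate holds for the balls $B(o,r_{k+1}/2)$. Doubling and covering give it for all radii $s\le r$. $\square$

The function $\min(1,(3u-1)_+)$ lies between $1_B$ and $1_{5B}$. Shrinking supports proves **CE$(\Phi)$**.

### 3.4 Regularity

Build $S_s$ from the continuous cutoffs just constructed. For $u\in\mathcal F$, put
$$\eta(s)=\int_{\{d<20As\}}|Du|^p\,dJ,$$
which tends to $0$ as $s\to0$. By (6) and PI,
$$\|u-S_su\|_p^p\lesssim\sum_zO_z\lesssim\Phi(s)\eta(s).$$
Using T on far pairs and (8) on near pairs, we get $E(u-S_su)\lesssim\eta(s)$.

Since $\sum_z|u_{B_z}|^pm(B_z)<\infty$, (7) shows that the finite partial sums of $S_su$ converge to it in $\mathcal F$. These sums lie in $\mathcal F\cap C_c(X)$. Finally, $S_su\to u$ uniformly for $u\in C_c(X)$. Hence $E$ is **regular**.

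### 3.5 The cutoff Sobolev inequality

The next lemma uses only doubling. We will need it again in Section 4.

**Lemma 7.** *Let $B$ have radius $r$, let $0\le t\le r$, let $\mu\ll m$, and let $f\in L^p_{\rm loc}$. Suppose that for every $s\in[t,r]$ with $s>0$, every $x\in X$ and every $s$-net $N$ of $3B$,*
$$\mu(B(x,s))\le a\Big(\frac sr\Big)^\delta\frac{V(x,s)}{\Phi(s)},\qquad \sum_{z\in N}O(f;B(z,2s))\le b\,\Phi(s).$$
*If $t>0$, suppose also that $\mu\le a\Phi(t)^{-1}m$. Then*
$$\int_{3B}|f|^p\,d\mu\lesssim ab+\frac a{\Phi(r)}\int_{4B}|f|^p\,dm .$$

*Proof.* Put $s_j=2^{-j}r$ and $f_j(x)=f_{B(x,s_j)}$. On $B(z,s_j)$ we have
$$|f_{j+1}-f_j|^p\lesssim O(f;B(z,2s_j))/V(z,s_j).$$
Summing over an $s_j$-net of $3B$ gives
$$\int_{3B}|f_{j+1}-f_j|^p\,d\mu\lesssim ab\,2^{-j\delta}\qquad(s_j\ge t).$$
Jensen's inequality gives $\int_{3B}|f_0|^p\,d\mu\lesssim a\Phi(r)^{-1}\int_{4B}|f|^p\,dm$.

If $t=0$, then $f_j\to f$ $\mu$-a.e. by Lebesgue differentiation, and Minkowski's inequality concludes the proof. If $t>0$, stop the telescoping sum at the index with $s_n\in[t,2t)$. For an $s_n$-net $N$ of $3B$, the remainder satisfies
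$$\int_{3B}|f-f_n|^p\,d\mu\lesssim\frac a{\Phi(t)}\sum_{z\in N}O(f;B(z,2s_n))\lesssim ab.\qquad\square$$

Let $\varphi$ be a CE cutoff and put $A'=2A+3$. Apply Lemma 7 with $t=0$, $\mu=\Gamma(\varphi)$, $a\asymp1$ and, by PI, $b\asymp E(f;A'B)$. Outside $3B$, T gives $\Gamma(\varphi)\lesssim\Phi(r)^{-1}m$. This proves **CS$(\Phi)$** with dilation $A'$, and completes the proof of Theorem B. $\square$

## 4. Proof of Theorem A

Assume (H), and put $\omega(t,r)=\min(1,\Psi(t)/\Psi(r))$. We prove estimates for each $K_t$ and then integrate against $\nu$.

### 4.1 Poincaré inequalities at all scales

For all $t>0$ and $B=B(x_0,r)$,
$$\omega(t,r)\,O(u;B)\lesssim\Gamma_t(u)(AB). \tag{14}$$
For $t\le r$ this follows from (H1). For $r<t<2r$, use $K_t\gtrsim K_r$. For $t\ge2r$, we have $K_t\gtrsim1/V(x_0,t/2)$ on $B\times B(x_0,t/2)$, so Jensen's inequality gives
$$\Gamma_t(u)(B)\gtrsim\int_B|u-u_{B(x_0,t/2)}|^p\,dm\gtrsim O(u;B).$$

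By (5) and (H1), $E_{2t}(u)\lesssim E_t(u)$. Thus (2) gives
$$E(u)\asymp\int E_t(u)\,\nu(dt). \tag{15}$$

We also record a geometric consequence of (H1):
$$\text{if }3B\ne X,\text{ then }7B\setminus2B\text{ contains a ball of radius }r. \tag{16}$$
Indeed, if $6B\setminus3B$ were empty, the non-constant function $1_{3B}$ would satisfy $E_r(1_{3B})=0$. This contradicts (H1) on a large ball. Any point of $6B\setminus3B$ is the centre of a suitable ball.

### 4.2 Cutoffs that work at every scale

**Lemma 8.** *Every ball $B=B(x_0,r)$ has a cutoff $\varphi$ satisfying (1) and*
$$\Gamma_t(\varphi)(B(x,s))\lesssim\min\Big(1,\frac{\max(s,t)}r\Big)^{\delta}\omega(t,s)\,V(x,s) \tag{17}$$
*for all $x\in X$, $t>0$ and $0<s\le r$. In particular,*
$$E_t(\varphi)\lesssim\omega(t,r)\,m(B)\qquad(t>0). \tag{18}$$

*Proof.* We apply Theorem B on discrete approximations of $X$.

For $0<\tau<r$, choose a $\tau$-net $X_\tau$ containing $x_0$. Let $\pi:X\to X_\tau$ be a Borel nearest-point map, and put $m_\tau=\pi_*m$. A ball $B^\tau(z,s)$ of $X_\tau$ has measure comparable to $V(z,\max(s,\tau))$. So the complete spaces $(X_\tau,d,m_\tau)$ are uniformly doubling.

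Let $J_\tau$ be the off-diagonal part of $\Psi(\tau)^{-1}(\pi\times\pi)_*(K_\tau\,m\otimes m)$. Its energy is $f\mapsto E_\tau(f\circ\pi)/\Psi(\tau)$. We check the hypotheses of Theorem B with $\Phi=\Psi$, uniformly in $\tau$.

- **T.** The marginal of $J_\tau$ is at most $m_\tau/\Psi(\tau)$, and all jumps have length less than $3\tau$.

- **PI and Cap for $s\le\tau$.** The ball $B^\tau(z,s)$ is a single point. So PI is trivial, and its indicator gives Cap.

- **PI for $s>\tau$.** We have $\pi^{-1}B^\tau(z,s)\subset B(z,2s)$ and $\pi(B(z,2As))\subset B^\tau(z,(2A+1)s)$. Apply (H1) to $f\circ\pi$ with $t=\tau$.

- **Cap for $s>\tau$.** Take $\chi$ from (H2) for $B(z,2s)$ with $t=2\tau$, and put $f(z')=\chi_{B(z',\tau)}$. Then $f=1$ on $B^\tau(z,s)$ and $f=0$ outside $B^\tau(z,5s)$. By (4),
$$E_\tau(f\circ\pi)\lesssim E_\tau(\chi)+\|\chi-f\circ\pi\|_p^p\lesssim E_{2\tau}(\chi)\lesssim\frac{\Psi(\tau)}{\Psi(s)}V(z,s).$$
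Now shrink supports.

Let $f_\tau$ be the CE cutoff for $B^\tau(x_0,2r)$ given by Theorem B, and put $\varphi_\tau=f_\tau\circ\pi$. Then
$$1_B\le\varphi_\tau\le1_{5B},\qquad |D\varphi_\tau(x,y)|\lesssim\big((d(x,y)+2\tau)/r\big)^\delta .$$
For $\tau\le t\le s\le r$, use (5), then (H1), then CE on $X_\tau$ with a bounded covering:
$$\Gamma_t(\varphi_\tau)(B(x,s))\lesssim\frac{\Psi(t)}{\Psi(\tau)}E_\tau\big(\varphi_\tau;B(x,(2A+1)s)\big)\lesssim\Psi(t)\Big(\frac sr\Big)^\delta\frac{V(x,s)}{\Psi(s)}.$$

Closed balls in $X$ are compact. The Arzelà–Ascoli argument therefore gives a sequence $\tau\to0$ along which $\varphi_\tau$ converges uniformly. The limit satisfies (1), and it satisfies (17) for $t\le s$. For $t>s$, (17) follows from (1) and $\int K_t(x,y)\,dm(y)\le1$.

Shrinking supports gives the required cutoff. Estimate (18) follows from (17) and $E_t(\varphi)\le2\Gamma_t(\varphi)(2B)$. $\square$

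### 4.3 Proof of (i)–(v)

**(i)** A regular form has a non-constant function in its domain.

If $u\in\mathcal F$ is non-constant, then $O(u;B)>0$ for some ball $B$. By (14) and (15), $\int\omega(t,r)\,\nu(dt)<\infty$. This is equivalent to $\int\min(1,\Psi)\,d\nu<\infty$.

Now assume this integral is finite. Build $S_s$ from the cutoffs of Lemma 8, so that
$$E_t(\psi_z)\lesssim\omega(t,s)\,m(B_z),\qquad E(\psi_z)\lesssim m(B_z)/\Xi(s).$$
Let $u\in\mathcal F$. Summing (14) over the balls $10B_z$ gives $\omega(t,s)\sum_zO_z\lesssim E_t(u)$.

For $t\ge s$, (6) gives $E_t(u-S_su)\lesssim\|u-S_su\|_p^p\lesssim\sum_zO_z$. For $t<s$, all pairs charged by $K_t$ are near, so (8) gives $E_t(S_su)\lesssim\omega(t,s)\sum_zO_z$. In both cases,
$$E_t(u-S_su)\lesssim E_t(u).$$

For fixed $t$, the left side tends to $0$ as $s\to0$, because $S_su\to u$ in $L^p$. By (15) and dominated convergence, $E(u-S_su)\to0$. Passing to finite partial sums as in Section 3.4 proves regularity.

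**(ii)** Multiply (H1) by $\Psi(t)/\Psi(r)$ and integrate over $(0,r]$. Integrate (14) over $(0,\infty)$. In both cases, use the lower bound in (2).

**(iii)** Let $\varphi$ be the cutoff of Lemma 8, which does not depend on $\nu$. Estimates (15) and (18) give Cap$(\Xi)$. With $A'=2A+3$, we claim that for every $t>0$,
$$\int_{A'B}|f|^p\,d\Gamma_{2t}(\varphi)\lesssim E_t(f;A'B)+\omega(t,r)\int_{A'B}|f|^p\,dm. \tag{19}$$
For $t>r/2$, this follows from $\Gamma_{2t}(\varphi)\le m$.

For $t\le r/2$, the measure $\mu=\Gamma_{2t}(\varphi)\le m$ is carried by $3B$. By (17) and (H1), Lemma 7 applies with
$$\Phi=\Psi,\qquad a\asymp\Psi(t),\qquad b\asymp E_t(f;A'B)/\Psi(t).$$
This proves (19). Integrating against $\nu$ and using (2) gives CS$(\Xi)$.

**(iv)** By (16), every cutoff for $B$ satisfies $O(\varphi;7B)\gtrsim m(B)$. Since $\Xi(7r)\lesssim\Xi(r)$, part (ii) gives
$$E(\varphi)\ge\Gamma(\varphi)(7AB)\gtrsim m(B)/\Xi(r). \tag{20}$$

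**(v)** Suppose the lower scaling bound holds. Decrease $\delta$ in Lemma 8 so that $\delta<\gamma$. For $i\ge0$,
$$\nu([2^is,\infty))\le1/\Xi(2^is)\lesssim2^{-i\gamma}/\Xi(s).$$
Integrate (17), with $2t$ in place of $t$, over $(0,s)$ and over the intervals $[2^is,2^{i+1}s)$. This gives
$$\Gamma(\varphi)(B(x,s))\lesssim\Big(\frac sr\Big)^\delta\frac{V(x,s)}{\Xi(s)}\Big(1+\sum_{i\ge0}2^{i(\delta-\gamma)}\Big),$$
which is CE$(\Xi)$.

Conversely, suppose $X$ is unbounded and CE$(\Xi)$ holds. For $s\le r$, sum the CE estimate over an $s$-net of $7AB$ and compare with (20). We obtain $1/\Xi(r)\lesssim(s/r)^\delta/\Xi(s)$, which is the lower scaling bound. $\square$

### 4.4 Proof of the Corollary

Put $\Delta=\operatorname{diam}X$. By (16) and doubling, $V(x,7r)\ge(1+c)V(x,r)$ for $r<\Delta/6$. Hence
$$\int_\rho^\Delta\frac{dt}{tV(x,t)}\lesssim\frac1{V(x,\rho)}.$$
With $\rho=d(x,y)$, monotonicity of $\Upsilon$ now gives
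$$\int K_t(x,y)\,\nu(dt)\lesssim\frac1{V(x,\rho)\Upsilon(\rho)}\lesssim\int_{\rho/2}^{\rho}K_{2t}(x,y)\,\nu(dt).$$
So (2) holds.

Suppose now that $\Delta=\infty$ and $\Upsilon$ is a scale function. Then $\nu((r,\infty))\asymp1/\Upsilon(r)$, so the criterion in (i) is Yang's summability condition. When it holds, $1/\Upsilon(r)\lesssim1/\Xi_0(r)$, and therefore
$$\Xi(r)\asymp\Xi_0(r)\asymp\frac{\Psi(r)}{\int_0^r d\Psi/\Upsilon}.$$

For $r\le R$ and $\rho=\sqrt{rR}$, we have
$$\omega(t,R)\le\frac{\Psi(\rho)}{\Psi(R)}\,\omega(t,r)+1_{\{t>\rho\}}.$$
Integration gives
$$\frac{\Xi(r)}{\Xi(R)}\lesssim\frac{\Psi(\rho)}{\Psi(R)}+\frac{\Upsilon(r)}{\Upsilon(\rho)}\lesssim\Big(\frac rR\Big)^\gamma$$
for some $\gamma>0$. Parts (ii) and (v) give PI$(\Xi)$ and CE$(\Xi)$. $\square$

## 5. Proof of Theorem C

The idea is to apply hole filling in the scale variable to the minimizer of Lemma 6.

Fix a ball $B$ of radius $r$, and put $t_j=2^{-j}r$ for $j\in\mathbb Z$. For any scale function $\Phi$, the kernel
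$$\sum_{j\in\mathbb Z}K_{t_j}/\Phi(t_j) \tag{21}$$
has profile $\Phi$, with constants independent of $r$. Indeed, the sum is comparable to its term with $d(x,y)<t_j\le2d(x,y)$. It satisfies T$(\Phi)$ by summing a geometric series, and PI$(\Phi)$ by (4). Hence every kernel with profile $\Phi$ satisfies T$(\Phi)$ and PI$(\Phi)$.

Let $\Phi$ be admissible. Use the kernel (21), and take $u,\chi,\lambda$ from Lemma 6. Put
$$M=\frac{m(B)}{\Phi(r)},\qquad e_j=\frac{E_{t_j}(u)}{\Phi(t_j)},\qquad T_n=\sum_{j\ge n}e_j,\qquad \theta=2^{-\beta_1/p}.$$
By (12), $\sum_je_j\lesssim M$.

**Step 1: testing the equation.** For $k\ge0$, let $S=S_{t_k/20}$ be built from the Cap cutoffs, and put $h=u-Su$. By (6) and (4),
$$\|h\|_p^p\lesssim\sum_zO_z\lesssim\Phi(t_k)e_k .$$
For $j\ge k+5$, all pairs charged by $K_{t_j}$ are near. So (8) gives
$$\sum_{j\ge k+5}\frac{E_{t_j}(Su)}{\Phi(t_j)}\lesssim\sum_z\frac{O_z}{m(B_z)}E(\psi_z)\lesssim e_k .$$
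These two bounds show that $h\in\mathcal F$. Insert $h$ in (12), and split $\langle u,h\rangle$ according to (21).

Young's inequality gives $[Du]Dh\ge(|Du|^p-|DSu|^p)/p$. Thus the terms with $j\ge k+5$ sum to at least $T_{k+5}/p-Ce_k$.

For $j<k+5$, Hölder's inequality bounds the absolute value of the $j$th term by
$$Ce_j^{1-1/p}\Big(\frac{\|h\|_p^p}{\Phi(t_j)}\Big)^{1/p}\lesssim\theta^{k-j}e_j^{1-1/p}e_k^{1/p}\le\theta^{k-j}(e_j+e_k).$$

The right side of the equation in (12) is at most
$$\big(\lambda\|u-\chi\|_p^p\big)^{1-1/p}\big(\lambda\|h\|_p^p\big)^{1/p}\lesssim\theta^kM .$$

Also $\sum_{j<0}\theta^{k-j}e_j\lesssim\theta^kM$. Combining these estimates with $n=k+5$ gives
$$T_n\le C_1P_n,\qquad\text{where}\quad P_n=\theta^nM+\sum_{0\le j<n}\theta^{n-j}e_j. \tag{22}$$
After increasing $C_1$, this also holds for $0\le n<5$.

**Step 2: geometric decay.** We have $T_{n+1}=T_n-e_n$ and $P_{n+1}=\theta(P_n+e_n)$. By (22),
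$$T_{n+1}+P_{n+1}\le T_n+\theta P_n\le\Big(1-\frac{1-\theta}{1+C_1}\Big)(T_n+P_n).$$
Since $T_0+P_0\lesssim M$, there is $\varepsilon>0$, independent of $B$, such that
$$e_n\lesssim2^{-2\varepsilon n}M\qquad(n\ge0).$$

**Step 3: changing the profile.** The function $\varphi=\min(1,(3u-1)_+)$ lies between $1_B$ and $1_{5B}$. If $\Upsilon$ satisfies (3), then for $j\ge0$
$$\frac{E_{t_j}(\varphi)}{\Upsilon(t_j)}\lesssim2^{-2\varepsilon j}\,\frac{\Phi(t_j)}{\Phi(r)}\,\frac{m(B)}{\Upsilon(t_j)}\lesssim2^{-\varepsilon j}\frac{m(B)}{\Upsilon(r)}.$$
For $j<0$, use $E_{t_j}(\varphi)\lesssim m(B)$ and the lower scaling of $\Upsilon$. Summing gives
$$\sum_{j\in\mathbb Z}\frac{E_{t_j}(\varphi)}{\Upsilon(t_j)}\lesssim\frac{m(B)}{\Upsilon(r)}.$$
By (21) for $\Upsilon$, and after shrinking supports, $\Upsilon$ is admissible.

**Step 4: powers.** A $1/r$-Lipschitz cutoff for $B$ satisfies $E_t(\varphi)\lesssim m(B)\min(1,(t/r)^p)$. So $r^\beta$ is admissible for $0<\beta<p$.

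By Steps 1–3, the set of admissible exponents is closed under decreasing the exponent and has no largest element. It is therefore an interval $(0,\beta_*)$ with $\beta_*\ge p$. For $\beta<\beta_*$, Theorem B gives regularity, CS and CE. For $\beta\ge\beta_*$, Cap fails, and hence so do CS and CE. $\square$

## References

- **[A]** R. Anttila, *An approach to sub-Gaussian heat kernel estimates via analysis on metric spaces*, arXiv:2509.04155.
- **[BKKL]** J. Bae, J. Kang, P. Kim, J. Lee, *Heat kernel estimates and their stabilities for symmetric jump processes with general mixed polynomial growths on metric measure spaces*, arXiv:1904.10189.
- **[BPY]** F. Baudoin, A. Pinamonti, M. Yang, *Macroscopic Poincaré inequalities and weak-type characterizations of p-energy forms*, arXiv:2610.29789.
- **[CGHL]** J. Cao, A. Grigor'yan, E. Hu, L. Liu, *Regularity of jump-type Dirichlet forms on metric measure spaces*, preprint, 2025.
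- **[CKW]** Z.-Q. Chen, T. Kumagai, J. Wang, *Heat kernel estimates for general symmetric pure jump Dirichlet forms*, arXiv:1908.07655.
- **[DKP]** A. Di Castro, T. Kuusi, G. Palatucci, *Local behavior of fractional p-minimizers*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016), 1279–1299.
- **[E]** S. Eriksson-Bique, *On the resistance conjecture*, arXiv:2602.05477.
- **[KMS]** T. Kuusi, G. Mingione, Y. Sire, *Nonlocal self-improving properties*, Anal. PDE 8 (2015), 57–114.
- **[LM]** G. Liu, M. Murugan, *On the comparison between jump processes and subordinated diffusions*, ALEA Lat. Am. J. Probab. Math. Stat. 20 (2023).
- **[M]** M. Murugan, *A simplified characterization of stable-like heat kernel estimates*, arXiv:2602.06388.
- **[Y]** M. Yang, *Local and non-local p-energies on metric measure spaces*, arXiv:2602.10990.
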